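# Nonlinear critical dimensions of synchronization and XY order on a complex network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear theory predicts lower critical spectral dimensions $d_s=4$ for phase synchronization of Kuramoto oscillators, $d_s=2$ for their entrainment, and $d_s=2$ for the $XY$ model. We treat both models rigorously, without linearizing. On the random ring with link probability $|i-j|^{-1-\sigma}$, where $d_s=2/\sigma$ for $\sigma<1$, complete entrainment and phase synchronization both require a coupling $N^{\max(0,\,2/d_s-1/2)}$, up to logarithms. The critical dimension for complete entrainment on this network is therefore four, not two. The cubic lattice, by contrast, locks at a coupling of order $\sqrt{\ln N}$. The equilibrium $XY$ model on the ring orders at low temperature for every $\sigma<1$, and its susceptibility is bounded at all positive temperatures for $\sigma\ge1$. Finally, for every $d_s>2$ we construct regular networks on which the $XY$ model never orders. The spectral dimension thus determines neither the locking exponent nor the existence of an ordered phase.

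## I. INTRODUCTION

On a regular lattice, the dimension decides whether a continuous symmetry can be broken. On a network, its usual substitute is the spectral dimension $d_s$. This quantity governs harmonic fluctuations by construction, but it is much less clear that it governs interacting phases.

Sarkar, Enss and Defenu [1], extending Refs. [2,3], derived lower critical spectral dimensions from the linearized dynamics. They obtained $4$ for phase synchronization, $2$ for entrainment and $2$ for the $XY$ model. Their simulations on a long-range random ring supported the first value, but showed neither entrainment nor $XY$ order for $2\le d_s\lesssim3$. They attributed this to finite-size effects, relying in part on the inverse Mermin–Wagner theorem [4]. Exact nonlinear solutions exist for chains [5,6], but do not reach this range of dimensions.

We ask which predictions survive the nonlinearity. We first prove a locking criterion for a general network, under which the linear formula for phase fluctuations is correct up to constants when degrees are bounded. We then find that the two discrepancies on the ring have different natures. Entrainment meets a real obstruction for all $d_s<4$, whereas equilibrium $XY$ order exists for all $d_s>2$. For each model we also exhibit networks with equal $d_s$ and different behavior.

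Three lines of earlier work are close to ours. First, Chowdhury and Cross [7] predicted the threshold $\sigma=1/2$ for a fully connected power-law chain, using spin waves and a block argument of the kind found in Ref. [5]. Our lower bounds use that argument. The new part is the matching construction of nonlinear locked states on a sparse disordered graph. Second, this construction borrows the use of convexity and concentration from the theory of random-field surfaces [8]. Third, diluted long-range $XY$ models have been simulated [9], and rigorous results exist for diluted lattices [10,11]. We use a comparison of the type proved by Pei [11].

Our Kuramoto results concern complete entrainment and, at fixed coupling, the distance from it. They do not decide whether a partial macroscopic cluster can be entrained at fixed coupling.

Section II defines the models, and Sec. III develops the nonlinear theory. Sections IV and V treat the Kuramoto and $XY$ models, and Sec. VI concludes. Three estimates are derived in the appendices.

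## II. MODEL AND DYNAMICS

Consider a connected graph with $N$ nodes, adjacency matrix $a_{ij}$ and degrees $\kappa_i\le\kappa_*$. As in Ref. [1], the Kuramoto dynamics is
$$\dot\theta_i=\omega_i+\frac K{\kappa_i}\sum_ja_{ij}\sin(\theta_j-\theta_i),\tag{1}$$
with independent standard Gaussian frequencies $\omega_i$.

For link weights $w_{ij}>0$, let $(L_wf)_i=\sum_ja_{ij}w_{ij}(f_i-f_j)$. We write $L$ for unit weights, $L_w^+$ for the pseudoinverse, and $\mathcal E(f)=\sum_{\rm links}(f_i-f_j)^2$. The restriction of this sum to links inside $B$ is $\mathcal E_B$. The eigenvalues $0=\lambda_1<\lambda_2\le\cdots$ of ${\rm diag}(\kappa)^{-1}L$ define $d_s$ through the scaling $\lambda_j\sim(j/N)^{2/d_s}$.

The *ring* of Ref. [1] joins sites of a cycle independently with probability $p_{ij}=|i-j|^{-1-\sigma}$, where $|i-j|$ is the cyclic distance and $\sigma>0$. For an interval $I$ of $\ell\ge2$ sites, summing $p_{ij}$ bounds the mean number of outgoing links:
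$$\mathbb E|\partial I|\le\begin{cases}C\ell^{1-\sigma},&\sigma<1,\\ C\ln \ell,&\sigma\ge1.\end{cases}\tag{2}$$
On the infinite line, $d_s=2/\sigma$ for $\sigma<1$ and $d_s=1$ for $\sigma>1$ [12]. The value $\sigma=0.875$, identified numerically with $d_s\approx2$ in Ref. [1], thus corresponds asymptotically to $d_s=16/7$.

The $XY$ model has Gibbs weight $\exp[\beta\sum_{\rm links}\cos(\theta_i-\theta_j)]$. Reference [1] simulates Eq. (1) with $\omega_i$ replaced by white noise of strength $2T$. On a $\kappa$-regular graph, its stationary state is this Gibbs state with $\beta=K/(\kappa T)$. On an irregular graph, equilibrium requires noise strength $2T/\kappa_i$. Our $XY$ results for the ring concern this equilibrium model.

Throughout, $\mathbb E$ is the disorder average, $\langle\cdot\rangle$ the thermal average, and $\|\cdot\|$ the Euclidean norm. Positive constants $c,C$ may depend on $\sigma$ or the dimension, but not on $N$, $K$ or $\beta$. The symbol $\asymp$ means equality up to such constants.

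## III. NONLINEAR THEORY

### A. Observables: Locking thresholds and residual frequency spread

Let $\Omega=\sum_i\kappa_i\omega_i/\sum_i\kappa_i$ and $(Q\omega)_i=\kappa_i(\omega_i-\Omega)$. The matrix $Q$ is symmetric and annihilates constants. Since $g\cdot Qg=\min_a\sum_i\kappa_i(g_i-a)^2$, we have $1\le Q\le\kappa_*$ on zero-sum vectors.

A trajectory is *completely entrained* if all $\theta_i(t)/t$ have the same limit, which is then $\Omega$. Let $K_e$ be the infimum of the couplings that admit such a trajectory. Let $K_s\ge K_e$ be the infimum of those that admit a linearly stable locked state $\theta_i=\Omega t+u_i$ with all phases in an arc of length $1/2$. In such a state, $r=|N^{-1}\sum_je^{i\theta_j}|>0.96$.

At fixed coupling we use the residual frequency spread
$$\Delta_N(K)=\mathbb E\,\min_\theta\frac1N\sum_i\kappa_i|\dot\theta_i-\Omega|,\tag{3}$$
where $\dot\theta_i$ stands for the right side of Eq. (1).

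Multiplying Eq. (1) by $\kappa_i$ and summing over a set $I$ cancels the internal links. Hence
$$\Big|\sum_{i\in I}\kappa_i(\dot\theta_i-\Omega)-Z_I\Big|\le K|\partial I|,\qquad Z_I=\sum_{i\in I}(Q\omega)_i.\tag{4}$$
This also holds for time averages, so $K_e\ge|Z_I|/|\partial I|$. Given the graph, $Z_I$ is a centered Gaussian of variance $\|Q1_I\|^2\ge|I|(1-|I|/N)$.

Taking single sites gives, with probability tending to one,
$$K_e\ge\tfrac12\big(\max_i\omega_i-\min_i\omega_i\big)\ge\sqrt{\ln N}.\tag{5}$$
Some growth with $N$ is thus unavoidable on every network. We call critical the dimension below which the growth becomes a power of $N$.

### B. Locked state on a general network

Fix $\gamma\in(0,1/2]$, and define the response
$$S_\gamma(x,y)=\max_{\cos\gamma\le w_{ij}\le1}\|L_w^+(e_x-e_y)\|,\tag{6}$$
where $e_x$ is the unit vector at node $x$.

Let $\phi$ equal $\sin$ on $[-\gamma,\gamma]$, continued by its tangent lines outside. It is odd and $C^1$, with $\cos\gamma\le\phi'\le1$. The equations
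$$K\sum_ja_{ij}\,\phi(u_i-u_j)=(Q\omega)_i\tag{7}$$
characterize the minimum of a uniformly convex function on zero-sum vectors. They therefore have a unique zero-sum solution $u(\omega)$. Uniqueness makes $u$ odd in $\omega$, so $\mathbb Eu=0$. The implicit function theorem gives
$$\partial u/\partial\omega=K^{-1}L_w^+Q,\qquad w_{ij}=\phi'(u_i-u_j).\tag{8}$$

Thus $u_x-u_y$ is Lipschitz in $\omega$ with constant $\kappa_*S_\gamma(x,y)/K$. Gaussian concentration [13] yields
$$\mathbb P(|u_x-u_y|>t)\le2\exp\!\Big[-\frac{K^2t^2}{2\kappa_*^2S_\gamma(x,y)^2}\Big].\tag{9}$$
If $|u_i-u_j|\le\gamma$ on every link, then $\phi$ may be replaced by $\sin$ in Eq. (7), and $\Omega t+u$ solves Eq. (1) exactly. All link cosines are positive, so this state is linearly stable modulo rotations.

Suppose further that $|u_x-u_y|\le\gamma$ for all pairs. For another solution $\theta$, the difference $v=\theta-\Omega t-u$ obeys $\kappa_i\dot v_i=-K(L_{w(t)}v)_i$, where
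$$w_{ij}(t)=\int_0^1\cos[u_i-u_j+s(v_i-v_j)]\,ds.$$
If $\theta(0)$ lies in an arc of length $1/2$, then initially $\max v-\min v\le1$, and $w_{ij}\ge\cos(3/2)>0$. The maximum principle preserves these bounds. Hence $v$ converges exponentially to a constant.

We can also compare $W^2=\|u\|^2/N$ with the linear prediction of Refs. [1,2],
$$W^2_{\rm lin}=\frac1{NK^2}\sum_{j\ge2}\lambda_j^{-2}.$$
Projection onto linear functions of $\omega$ and the Gaussian Poincaré inequality give, in the Hilbert–Schmidt norm,
$$\|\mathbb E\,\partial u/\partial\omega\|_{\rm HS}^2\le\mathbb E\|u\|^2\le\mathbb E\|\partial u/\partial\omega\|^2_{\rm HS}.$$
Since $L^+\le L_w^+\le2L^+$, both bounds are of order $K^{-2}\|L^+\|^2_{\rm HS}\asymp NW_{\rm lin}^2$ when degrees are bounded. By Eq. (8), $\|u\|$ is Lipschitz with constant $CK^{-1}\|L^+\|_{\rm HS}$, so $\mathbb E\|u\|^4\le C(\mathbb E\|u\|^2)^2$. By Cauchy–Schwarz, events of vanishing probability contribute a vanishing fraction of $\mathbb EW^2$.

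A union bound in Eq. (9) completes the proof of the following.

**Result 1.** *Let $\mathcal P$ be a set of node pairs containing all links, and suppose that*
$$K\ge3\gamma^{-1}\kappa_*\sqrt{\ln N}\,\max_{\mathcal P}S_\gamma .$$
*On an event $\mathcal A$ of probability at least $1-N^{-2}$, Eq. (1) has a linearly stable locked state with $|u_x-u_y|\le\gamma$ on $\mathcal P$. If $\mathcal P$ contains all pairs, this state attracts, up to rotation, every initial condition in an arc of length $1/2$. For bounded degrees and large $N$, $\mathbb E[W^21_{\mathcal A}]\asymp W^2_{\rm lin}$.*

### C. Dependence on the spectral dimension

Let $V_B(f)=\sum_{i\in B}(f_i-\bar f_B)^2$, where $\bar f_B$ is the mean over $B$. We assume a uniform version of the spectral scaling. For each integer $1\le m\le N$, the nodes can be partitioned into blocks of at least $m$ nodes such that
$$\sum_BV_B(f)\le\Lambda\,m^{s}\,\mathcal E(f)\quad\text{for all }f,\qquad s=2/d_s.\tag{10}$$

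We bound $S_\gamma$ by Nash's method [14]. Put $f_t=e^{-tL_w}e_x-1/N$ and $h(t)=\|f_t\|^2\le1$. Then $\sum_i|f_t(i)|\le2$ and $-h'\ge\mathcal E(f_t)$. Equation (10) gives
$$h\le-\Lambda m^sh'+4/m,$$
and the last term is absent for $m=N$, because $f_t$ has zero sum.

Choosing $m=\min(N,\lceil8/h\rceil)$ gives $-h'\ge ch^{1+s}/\Lambda$. Choosing $m=N$ gives $-h'\ge h/(\Lambda N^s)$. Using each inequality for half of the time, we obtain
$$h(\Lambda t)\le C\min(1,t^{-1/s})\,e^{-t/(2N^s)}.$$
Since $\|L_w^+e_x\|^2=4\int_0^\infty t\,h(t)\,dt$, all pairs satisfy
$$S_\gamma(x,y)\le C\Lambda\Phi_N,\qquad \Phi_N=\begin{cases}N^{2/d_s-1/2},&d_s<4,\\ \sqrt{\ln N},&d_s=4,\\1,&d_s>4.\end{cases}\tag{11}$$

**Result 2.** *Under Eq. (10), Result 1 applies to all pairs, with $\gamma=1/2$, whenever $K\ge C\kappa_*\Lambda\Phi_N\sqrt{\ln N}$.*

If $\kappa_*$ and $\Lambda$ are bounded and $d_s>4$, this matches Eq. (5), so $K_e\asymp K_s\asymp\sqrt{\ln N}$ with probability tending to one.

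## IV. RESULTS: NONUNIVERSALITY OF ENTRAINMENT

### A. Entrainment and synchronization thresholds on the ring

Appendix A shows that, for large $N$ and with probability at least $1-1/N$, the ring has $\kappa_*\le3\ln N$. For $\sigma<1$ it also satisfies Eq. (10) with
$$s=\sigma,\qquad\Lambda=(\ln N)^C.\tag{12}$$
The same holds for an open segment of $N$ sites. Result 2 therefore bounds $K_s$ from above when $\sigma<1$.

For $\sigma\ge1$, let $xy$ be a link and $g=L_w^+(e_x-e_y)$. The maximum principle gives $\max g-\min g=g_x-g_y$. This effective resistance is at most $1/w_{xy}\le2$. Thus $S_\gamma(x,y)\le2\sqrt N$, and Result 1 bounds $K_e$.

For the lower bound, let $I$ be half of the ring. The conditional density of $Z_I$ is at most $C/\sqrt N$, so
$$\mathbb P(K_e\le K)\le\mathbb P\big(|Z_I|\le K|\partial I|\big)\le CK\,\mathbb E|\partial I|/\sqrt N .$$
We insert Eq. (2) for $\sigma>1/2$, and use Eq. (5) for $\sigma\le1/2$. The upper and lower exponents agree.

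**Result 3.** *On the ring, with probability tending to one,*
$$\frac{N^\zeta}{(\ln N)^{2}}\le K_e\le N^\zeta(\ln N)^C,\qquad\zeta=\begin{cases}0,&0<\sigma\le\frac12,\\ \sigma-\frac12,&\frac12<\sigma<1,\\ \frac12,&\sigma\ge1.\end{cases}\tag{13}$$
*For $\sigma<1$, the same bounds hold for $K_s$.*

Both critical dimensions therefore equal four. Between two and four, the ring can be phase synchronized as soon as it can be completely entrained, up to logarithmic factors in $K$.

### B. Thermodynamic limit at fixed coupling

The same dimension appears when $N\to\infty$ is taken first. Let $\sigma<1$ and $K$ be large, and cut the ring into intervals of between $\ell$ and $2\ell$ sites.

Summing Eq. (4) over these intervals gives
$$\liminf_N\Delta_N\ge c\,\ell^{-1/2}-CK\ell^{-\sigma}.$$
For $\sigma>1/2$, we take $\ell$ to be a large constant times $K^{2/(2\sigma-1)}$.

For the upper bound, regard each interval $I$ as an isolated network, with degrees $\kappa_i^I$ and mean frequency $\Omega_I$. Take the largest $\ell$ with $(2\ell)^\zeta(\ln2\ell)^{C_1}\le K$, where $C_1$ is a large constant. By Result 2 and Eq. (12), $I$ has a locked state except with probability $2/\ell$. Assign those phases to $I$. In the full ring they give
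$$\kappa_i\dot\theta_i=\kappa_i^I\Omega_I+(\kappa_i-\kappa_i^I)\omega_i+K\sum_{j\notin I}a_{ij}\sin(\theta_j-\theta_i).$$

We sum absolute values over $I$ and average. The first term contributes at most $C\sqrt\ell$, and the others at most $CK\ell^{1-\sigma}$. On an exceptional interval we set all phases to zero. The first term then becomes $\kappa_i^I\omega_i$, which contributes at most $C\ell\sqrt{2/\ell}$ by Cauchy–Schwarz. Subtracting $\Omega$ in Eq. (3) costs only $O(N^{-1/2})$. Hence
$$\limsup_N\Delta_N\le C(\ell^{-1/2}+K\ell^{-\sigma}).$$
Substituting the two choices of $\ell$ gives the next result.

**Result 4.** *For large $K$, the ring with $2<d_s<4$ satisfies*
$$cK^{-d_s/(4-d_s)}\le\liminf_N\Delta_N\le\limsup_N\Delta_N\le K^{-d_s/(4-d_s)}(\ln K)^C.\tag{14}$$
*For $d_s\ge4$, instead, $\limsup_N\Delta_N\le\exp(-K^c)$.*

By Eq. (4), the lower bound also holds for time-averaged frequencies along any trajectory. The boundary $\sigma=1/2$ is consistent with the simulations of Ref. [1], which show entrainment at $\sigma=0.2,0.4$ and not at $\sigma=0.6,0.8$.

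Heuristically, linear theory assigns a phase difference $\ell^{\sigma-1/2}/K$ to a link of span $\ell$. The mean square over all links is finite for $\sigma<1$, which is the criterion of Refs. [1,2]. But for $\sigma>1/2$ the rare long links saturate, and these carry the current between distant regions.

### C. A lattice with the same spectral dimension

Appendix B shows that, on the periodic hypercubic lattice in $d\ge3$, there is a $\gamma>0$ with $S_\gamma\le C$ on all links. Result 1 and Eq. (5) then determine $K_e$.

At any coupling, the solution $\theta=u$ of Eq. (7) satisfies
$$\kappa_i(\dot\theta_i-\Omega)=K\sum_ja_{ij}(\phi-\sin)(u_i-u_j).$$
Since $|\phi(t)-\sin t|\le2|t|\,1_{|t|>\gamma}$, Eq. (9) bounds $\Delta_N$.

**Result 5.** *On the lattice in $d\ge3$, $K_e\asymp\sqrt{\ln N}$ with probability tending to one, and $\Delta_N(K)\le Ce^{-cK^2}$.*

Two networks with $d_s=3$ therefore behave differently:

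| Network | $K_e$ | Residual spread as $N\to\infty$ |
|---|---|---|
| Cubic lattice | $\sqrt{\ln N}$ | at most $Ce^{-cK^2}$ |
| Ring, $\sigma=2/3$ | $N^{1/6+o(1)}$ | $K^{-3+o(1)}$ |

## V. XY MODEL: ORDER, BKT BEHAVIOR AND NONUNIVERSALITY

Write $\Gamma_G(x,y)=\langle\cos(\theta_x-\theta_y)\rangle$ on a graph $G$, and let $\chi=N\langle r^2\rangle=N^{-1}\sum_{x,y}\Gamma_G(x,y)$. We use four classical inequalities for ferromagnetic $XY$ models.

**(G)** Nonnegative combinations of the functions $\cos(n\cdot\theta)$, with $n\in\mathbb Z^N$, have nonnegative means and covariances [15]. In particular, $\langle r^2\rangle$ increases with every coupling.

**(IR)** On a cycle of even length, let the couplings $J_{ij}$ be a nonnegative combination of nearest-neighbor couplings and a periodized summable power law. Then [16]
$$1-\langle r^2\rangle\le\frac2N\sum_{k\ne0}\frac1{\varepsilon(k)},\qquad\varepsilon(k)=\sum_jJ_{0j}(1-\cos kj),$$
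where $k\in(-\pi,\pi]$ runs over multiples of $2\pi/N$.

**(MS)** For every real function $f$ on the nodes [17],
$$\Gamma_G(x,y)\le\exp\Big[f_y-f_x+\beta\sum_{\rm links}\big(\cosh(f_i-f_j)-1\big)\Big].$$

**(LR)** Let $H$ be an induced subgraph containing $x$ but not $y$. Then $\Gamma_G(x,y)\le\sum_v\Gamma_H(x,v)\Gamma_G(v,y)$, where $v$ runs over nodes of $H$ with a neighbor outside $H$ [18].

### A. Ordered phase for $\sigma<1$

We first remove the disorder. A sharper comparison is given in Ref. [11], but a short argument suffices here. Let $F(J)$ be $\langle r^2\rangle$ as a function of one coupling, and let $Y$ be the cosine on that pair. Then
$$F(J)-F(0)={\rm Cov}_0(r^2,e^{JY})/\langle e^{JY}\rangle_0,$$
where the subscript means $J=0$.

By (G), the numerator is a power series in $J$ with nonnegative coefficients and no constant term. For $J\le1$, the denominator lies in $[1,e]$. Thus $F(J)-F(0)\le eJ[F(1)-F(0)]$. For $\beta\ge1$ and $0\le p\le1$, this gives
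$$F(p/e)\le(1-p)F(0)+pF(\beta).$$

Applying this to one pair at a time, we replace every random link by the fixed coupling $p_{ij}/e$ without increasing $\mathbb E\langle r^2\rangle$. By (G), we may lower the couplings further to
$$J_{ij}=\tfrac\beta2\,1_{|i-j|=1}+c_1\sum_{n\equiv i-j\ ({\rm mod}\ N)}|n|^{-1-\sigma},$$
with $c_1>0$ small. For these couplings, $\varepsilon(k)\ge c(\beta k^2+|k|^\sigma)$. The right side of (IR) is then at most $C\int_0^\pi dk/(\beta k^2+k^\sigma)$.

**Result 6.** *On the ring with $0<\sigma<1$, for all even $N$ and all $\beta\ge1$,*
$$\mathbb E\langle r^2\rangle\ge1-C\beta^{-(1-\sigma)/(2-\sigma)}.\tag{15}$$

This gives long-range order at low temperature throughout $d_s>2$, including the values $\sigma=0.7$, $0.8$ and $0.875$ examined in Ref. [1].

### B. Absence of a BKT phase for $\sigma\ge1$

A Berezinskii–Kosterlitz–Thouless (BKT) phase has divergent $\chi$. We show that $\mathbb E\chi$ stays bounded.

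Fix $\beta$ and a large integer $n$. Since $\chi\le N$, we may assume $N>4n$. Put
$$\nu=\ln n,\qquad B=\{i:|i|<n\},\qquad h_i=\max\Big(0,\ln\frac n{1+|i|}\Big).$$
For a pair with $s=1+|i|<t=1+|j|$, we have $p_{ij}\le(t-s)^{-2}$ and $|h_i-h_j|\le\ln(t/s)$. Splitting the sum at $t=2s$ gives
$$\sum_{t>s}(t-s)^{-2}\ln^2(t/s)\sqrt{t/s}\le C/s.$$
Only $s<n$ contributes, and each value of $s$ or $t$ occurs at most twice. Therefore
$$\sum_{i<j}p_{ij}(h_i-h_j)^2e^{|h_i-h_j|/2}\le C\nu.\tag{16}$$

Take $f=h/\sqrt\nu$ in (MS). For every $v\notin B$,
$$\Gamma_G(0,v)\le U:=\min\Big\{1,\ \exp\Big[-\sqrt\nu+\beta\sum_{\rm links}\big(\cosh(f_i-f_j)-1\big)\Big]\Big\}.$$
By Eq. (16), the probability that some link has $|h_i-h_j|>10\ln\nu$ is at most $C\nu^{-4}$. For all other pairs, once $n$ is large,
$$e^{2\beta[\cosh(f_i-f_j)-1]}-1\le4\beta(h_i-h_j)^2/\nu.$$
Independence of the links and Eq. (16) give $\mathbb EU^2\le C\nu^{-4}+e^{-2\sqrt\nu+C\beta}$. Independence and Eq. (2) also give $\mathbb E|\partial B|^2\le C\nu^2$. By Cauchy–Schwarz, we can fix $n=n(\beta)$ such that $\mathbb E[U|\partial B|]\le1/2$.

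Now apply (LR) with $H=G\setminus B$:
$$\sum_z\Gamma_G(z,0)\le|B|+\sum_{v\notin B}U\,1_{\{v\text{ adjacent to }B\}}\sum_{z\notin B}\Gamma_H(z,v).$$
The factor $U$ and the indicator depend only on links touching $B$, so they are independent of $\Gamma_H$. By (G) and translation invariance, the last sum has mean at most $\mathbb E\chi$. Hence $\mathbb E\chi\le2n+\frac12\mathbb E\chi$.

**Result 7.** *On the ring with $\sigma\ge1$, $\sup_N\mathbb E\chi<\infty$ for every finite $\beta$.*

Together with Result 6, this excludes a quasi-ordered low-temperature phase at every $\sigma>0$.

### C. Networks with $d_s>2$ that never order

A chain of $\ell$ links has conductance $1/\ell$, but transmits only an exponentially small spin correlation. We use this mismatch to separate the spectrum from the ordering.

Fix $d_s>2$ and put $\sigma=2/d_s$. For $k\ge1$, let
$$j_k=\max\{0,\lfloor\sigma k-2\log_2k\rfloor\},\qquad\text{so that}\qquad j_k<k,\quad k^22^{j_k}\asymp2^{\sigma k}.\tag{17}$$
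The *core nodes* are the strings $x\in\{0,1\}^n$. For each $k\le n$, consider the pairs of strings that differ only in bit $k$. We join such a pair by a *level-$k$ chain* of $k^2$ links if $j_k=0$, or if their first nonzero bit is at position $j_k$.

Each value of $j_k$ occurs for boundedly many $k$. The degrees are therefore at most some odd $D\ge3$ independent of $n$.

To make the graph $D$-regular, take the complete graph on $D+2$ nodes. Delete a two-link path and a perfect matching of the remaining nodes. This leaves one node of degree $D-1$ and all others of degree $D$. Attach copies of this *pendant*, by a single link from that node, until all degrees equal $D$. Since $\sum_kk^22^{-j_k}<\infty$, we have $N\asymp2^n$.

A *$k$-block* consists of $2^k$ core nodes that agree beyond bit $k$, together with their chains of level at most $k$. Appendix C uses these blocks to compute the spectrum.

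To bound $\chi$, note first that pendants integrate to constants. The normalized link weight $\psi=e^{\beta\cos\theta}/I_0(\beta)$ is at least $e^{-2\beta}$. Hence $\psi=1-\tau+\tau\tilde\psi$, where $\tau=1-e^{-2\beta}$ and $\tilde\psi$ is a bounded probability density for $d\theta/2\pi$. Integrating out a chain of $\ell$ links gives the weight
$$\psi^{*\ell}=1-\tau^\ell+\tau^\ell\tilde\psi^{*\ell}=1+O_\beta(\tau^\ell).$$

Let $k$ be the last bit at which the core nodes $x,y$ differ. At most $D2^k$ chains leave the $(k-1)$-block of $x$, and each has at least $k^2$ links. Replacing their weights by $1$ decouples $x$ from $y$ and makes the correlation zero. Therefore
$$\Gamma_G(x,y)\le C_\beta2^k\tau^{k^2},\qquad\sum_{y\ \rm core}\Gamma_G(x,y)\le1+C_\beta\sum_k4^k\tau^{k^2}\le C'_\beta.$$

For a node $v$ in the interior of a chain, or in a pendant attached there, let $A(v)$ be the two ends of the chain. For a core node $x$ and its pendants, let $A(v)=\{x\}$. Then
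$$\Gamma_G(v,z)\le\sum_{x\in A(v),\,y\in A(z)}\Gamma_G(x,y).$$
This is trivial if the two sets meet, and follows from two applications of (LR) otherwise.

The multiplicities $n_x=\#\{v:x\in A(v)\}$ satisfy $\sum_xn_x^2\le C2^n(1+\sum_kk^42^{-j_k})\le CN$. Using $2n_xn_y\le n_x^2+n_y^2$, we obtain $\chi\le CC'_\beta$.

**Result 8.** *For every $d_s>2$, there are connected regular graphs of fixed degree, with $N\to\infty$, such that*
$$\lambda_j\asymp(j/N)^{2/d_s}\quad(2\le j\le N),\qquad\sup_N\chi<\infty\quad\text{for every finite }\beta.\tag{18}$$

Because these graphs are regular, the result applies exactly to the noisy dynamics of Ref. [1]. For $d_s=3$, their eigenvalues agree up to constants with those of the cubic lattice, which does order [16].

Earlier transient graphs without magnetization were explained by recurrence on the average [19]. Here the density of states itself has $d_s>2$. An inverse Mermin–Wagner theorem thus cannot hold for sequences of finite networks on the basis of $d_s$ alone. Reference [4] is formulated through averages on an infinite graph, a setting we do not treat.

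## VI. CONCLUSION

We have tested the linear predictions of Ref. [1] against the full nonlinear models. The findings are as follows.

1. A bound on the linear response, uniform over link weights, produces an exact stable locked state on any network.
2. On the ring, complete entrainment and phase synchronization share the critical dimension four. The exponents of the locking threshold and of the residual frequency spread are given by Eqs. (13) and (14).
3. The equilibrium $XY$ model on the ring orders at low temperature exactly when $\sigma<1$. It has no BKT phase for $\sigma\ge1$.
4. Networks with equal $d_s$ can differ in their locking exponent and in the existence of $XY$ order.

Two problems remain open: the onset of partial macroscopic entrainment and phase order at fixed $K$, and the nonequilibrium steady state of the ring with degree-independent noise.

## APPENDIX A: DERIVATION OF EQ. (12)

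We label the sites $1,\dots,N$ and use linear distances. We need only independence, bounded mean degree and $p_{ij}\ge|i-j|^{-1-\sigma}$, so the argument covers both ring and segment. Related diameter and spectral gap bounds appear in Ref. [20], whose bridging argument we use in the first step.

Since $\mathbb Ee^{\kappa_i}\le C$, we have $\kappa_*\le3\ln N$ except with probability $CN^{-2}$. Now let $\sigma<1$.

**Short paths.** Fix $\alpha\in(\frac{1+\sigma}2,1)$ and put $t_0=(4\ln N)^{1/(2\alpha-1-\sigma)}$. Consider an interval $[x,y]$ with $t=y-x\ge t_0$. Its sites within $t^\alpha$ of $x$ are linked to those within $t^\alpha$ of $y$, except with probability $\exp(-t^{2\alpha-1-\sigma})\le N^{-4}$.

Suppose this holds for all such intervals. Let $R(t)$ be the largest graph distance from $x$ to $y$ inside $[x,y]$, over $y-x\le t$. Then $R(t)\le\max\{t_0,\,2R(t^\alpha)+1\}$. After $O(\ln\ln N)$ iterations, $R:=R(N)\le(\ln N)^C$. By Cauchy–Schwarz along paths, every interval $X$ satisfies
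$$(f_x-f_y)^2\le R\,\mathcal E_X(f),\qquad x,y\in X.\tag{A1}$$

**Merging halves.** Let $I$ have $\ell\ge2$ sites, and put $b=\lceil A\ell^\sigma\ln N\rceil$, with $A\ge1$ chosen below. If $b>\ell/3$, Eq. (A1) gives $V_I\le3bR\,\mathcal E_I$.

Otherwise, split $I$ into halves $I_1,I_2$, of sizes between $\ell/3$ and $2\ell/3$. Cut each half into cells of between $b$ and $2b$ consecutive sites. Thin the links between the halves so that every pair is retained with probability $\ell^{-1-\sigma}$.

The number $m_X$ of retained links ending in a cell $X$ is binomial, with mean at least $(A/3)\ln N$. Fix $\epsilon\le1/3$. For $A=A(\epsilon)$ large, Chernoff's bound puts $m_X$ within a factor $1\pm\epsilon$ of its mean, except with probability $2N^{-5}$. There are at most $N^3$ pairs $(I,X)$, so the total failure probability in this appendix is $O(N^{-2})$.

On the good event, the total number $m$ of retained links is at least $c\ell^{1-\sigma}$, and
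$$\Big|\frac{m_X}m-\frac{|X|}{|I_1|}\Big|\le3\epsilon\frac{|X|}{|I_1|},\qquad X\subset I_1.$$
Let $\hat f_X$ and $\hat f_{I_1}$ be the averages of $f$ over the ends of retained links in these sets, with multiplicity. Then
$$\hat f_{I_1}-\bar f_{I_1}=\sum_X\frac{m_X}m(\hat f_X-\bar f_X)+\sum_X\Big(\frac{m_X}m-\frac{|X|}{|I_1|}\Big)(\bar f_X-\bar f_{I_1}).$$
By Eq. (A1) and Jensen's inequality, the square of the first sum is at most $12bR\,\mathcal E_{I_1}/\ell$. The square of the second is at most $27\epsilon^2V_{I_1}/\ell$. The same holds for $I_2$. Also, $(\hat f_{I_1}-\hat f_{I_2})^2\le\mathcal E_I/m$.

Inserting these bounds in $V_I\le V_{I_1}+V_{I_2}+\frac\ell4(\bar f_{I_1}-\bar f_{I_2})^2$ gives
$$V_I\le(1+C_0\epsilon^2)(V_{I_1}+V_{I_2})+C_0bR\,\mathcal E_I,$$
with an absolute constant $C_0$. Choose $\epsilon$ so that $(1+C_0\epsilon^2)(2/3)^\sigma<1$. Induction on $\ell$ yields $V_I\le CR(\ln N)\,\ell^\sigma\mathcal E_I$ for every interval. A partition into intervals whose sizes lie between the required block size and twice that size proves Eqs. (10) and (12).

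## APPENDIX B: DERIVATION OF THE LATTICE RESPONSE

We perturb around unit weights using the Helmholtz projection, as is done in homogenization theory [21]. Let the torus have side $M$, and place the link at the origin. For a field $F$ on links, define
$$\|F\|_*^2=\sum_x(1+|x|^2)|F(x)|^2\asymp\sum_{n\in\mathbb Z_M^d}\big(|\hat F(n)|^2+M^2|\nabla\hat F(n)|^2\big).$$
Here $\hat F$ is the unitary Fourier transform and $\nabla$ is the forward difference. The equivalence follows from Parseval's identity.

For $d\ge3$, Hardy's inequality states that $\sum_n|h(n)|^2/(1+|n|)^2\le C\sum_n|\nabla h(n)|^2$ for finitely supported $h$ on $\mathbb Z^d$ [22]. Apply it to $\hat F$ times a cutoff that equals $1$ for $|n|\le M/8$, vanishes for $|n|\ge M/4$, and has gradient $O(1/M)$. This gives
$$\sum_n\frac{M^2|\hat F(n)|^2}{(1+|n|)^2}\le C\|F\|_*^2.\tag{B1}$$

The gradient has symbol $q_a(n)=e^{2\pi in_a/M}-1$, with $|q(n)|\asymp|n|/M$. Equation (B1) therefore implies $\|g\|\le C\|\nabla g\|_*$ for zero-sum $g$.

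The projection $P=\nabla L^+\nabla^*$ has symbol $qq^*/|q|^2$, set to zero at $n=0$. This symbol is bounded by $1$, and its differences are bounded by $C/(1+|n|)$. The product rule and Eq. (B1) give $\|PF\|_*\le C_2\|F\|_*$, uniformly in $M$.

For $g=L_w^+(e_x-e_y)$, we have
$$\nabla g=P[\delta+(1-w)\nabla g],$$
where $\delta$ is the signed indicator of the link. Choose $\gamma$ with $C_2(1-\cos\gamma)\le1/2$. Then $\|\nabla g\|_*\le2C_2\|\delta\|_*$, and hence $\|g\|\le C$.

## APPENDIX C: DERIVATION OF THE SPECTRUM IN EQ. (18)

Here $\bar f_B$ is the mean over the core nodes of a block $B$.

**Block estimates.** A $k$-block $B$ consists of two $(k-1)$-blocks $B_1,B_2$, joined by $m_k=2^{k-1-j_k}$ chains. Each $j_k$-block in $B$ contains exactly one end of these chains.

Let $\rho_k$ be the best constant in $|f_x-\bar f_B|\le\rho_k\mathcal E_B^{1/2}$ for core nodes $x$ of a $k$-block, so that $\rho_0=0$. Compare the means of two $j_k$-blocks through the chain joining them, and average over the chains. These routes use disjoint links, so
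$$(\bar f_{B_1}-\bar f_{B_2})^2\le(2\rho_{j_k}^2+k^2)\,\mathcal E_B/m_k.\tag{C1}$$
It follows that $\rho_k\le\rho_{k-1}+(1+\rho_{j_k})k/\sqrt{m_k}$. Because $\sigma<1$, the sum $\sum_kk/\sqrt{m_k}$ converges. Hence $\rho=\sup_k\rho_k$ is finite.

Equations (17) and (C1) now give $2^k(\bar f_{B_1}-\bar f_{B_2})^2\le C2^{\sigma k}\mathcal E_B$. If $f$ has zero mean on every $k$-block, summing the variance over levels yields
$$\sum_{\rm core}f^2\le C2^{\sigma k}\mathcal E(f).\tag{C2}$$

**Lower bound.** Require also that $f$ vanish on the interior nodes of all chains of level above $2k/\sigma$. By Eq. (17), the total number of constraints is at most $C2^{n-k}$. For $k=n$, it is exactly one.

Consider a remaining chain of level $i$, and let $X$ be the $j_i$-block at one end. Each node of the chain satisfies
$$f^2\le3\bar f_X^2+3\rho^2\mathcal E_X+3i^2\mathcal E_{\rm chain}.$$
All level-$i$ chains together therefore contribute at most $3i^22^{-j_i}\sum_{\rm core}f^2+Ci^4\mathcal E(f)$ to $\|f\|^2$. A pendant attached at $v$ contributes at most $C(f_v^2+\mathcal E_{\rm pendant})$, with its attaching link included in the energy.

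Summing over $i\le2k/\sigma$ and using Eq. (C2), we get $\|f\|^2\le C2^{\sigma k}\mathcal E(f)$. The min–max principle gives $\lambda_j\ge c2^{-\sigma k}$ for $j>C2^{n-k}$, and $\lambda_2\ge c2^{-\sigma n}$.

**Upper bound.** Let $f$ equal a constant $a_B$ on each $k$-block. Interpolate linearly along the higher chains, and extend $f$ as a constant into each pendant.

A $k$-block contains $2^{k-j_i}$ ends of level $i$ when $j_i\le k$. All its ends with $j_i>k$ lie at the one node whose first $k$ bits vanish, so there are at most $D$ of them. Therefore
$$\mathcal E(f)\le2\Big(D+\sum_{i>k}2^{k-j_i}i^{-2}\Big)\sum_Ba_B^2\le C2^{(1-\sigma)k}\sum_Ba_B^2\le C2^{-\sigma k}\|f\|^2.$$
These functions form a space of dimension $2^{n-k}$, so $\lambda_{2^{n-k}}\le C2^{-\sigma k}$.

Together with $\lambda_j\le2$ and $N\asymp2^n$, the two bounds give $\lambda_j\asymp(j/N)^\sigma$ for all $2\le j\le N$.
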